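\documentclass{amsart}
\usepackage{amssymb,tikz}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\init{in}
\DeclareMathOperator\wt{wt}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\MM{\mathbb{M}}
\newcommand\tW{\mathcal{W}}
\newcommand\tE{\mathcal{E}}
\newcommand\cB{\mathcal{B}}
\newcommand\lN{\mathsf{N}}
\newcommand\lE{\mathsf{E}}
\newcommand\lS{\mathsf{S}}
\newcommand\lW{\mathsf{W}}
\newcommand\va{\mathbf{a}}
\newcommand\vb{\mathbf{b}}
\newcommand\eps{\varepsilon}
\newcommand\defn[1]{\textbf{#1}}
\def\pWN{(-1,0) arc (-90:0:1)}
\def\pSE{(0,-1) arc (180:90:1)}
\def\pEN{(1,0) arc (270:180:1)}
\def\pSW{(0,-1) arc (0:90:1)}
\def\pH{(-1,0) -- (1,0)}
\def\pV{(0,-1) -- (0,1)}
\newcommand\tile[1]{\tikz[baseline=-3pt,scale=.3]{%
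  \draw[fill=pink!40] (-1,-1) rectangle (1,1);
  \draw[blue,very thick] #1;}}
\newcommand\four[4]{\tikz[baseline=-3pt,scale=.3]{%
  \draw[fill=pink!40] (-2,-2) rectangle (2,2);
  \draw (-2,0) -- (2,0) (0,-2) -- (0,2);
  \draw[blue,very thick,shift={(-1,1)}] #1;
  \draw[blue,very thick,shift={(1,1)}] #2;
  \draw[blue,very thick,shift={(-1,-1)}] #3;
  \draw[blue,very thick,shift={(1,-1)}] #4;}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}

\title{Degenerating lower-upper varieties one square at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \cite{KZJ25}, Knutson and Zinn-Justin degenerate each \emph{lower-upper
variety} to a union of complete intersections indexed by \emph{hybrid generic
pipe dreams}. They bound the limit from above, and conclude by comparison with
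a formula for its equivariant class, obtained separately from the Yang--Baxter
equation and a divided difference recurrence.

In this paper we give a direct proof. We take the limit in one square of the
grid at a time, and each step is a calculation with a $2\times2$ matrix: its
two eigenlines give the elbow and the straight tile, and the zero matrix gives
the blank tile. The class formula and its independence of the hybridization
are then consequences.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prior degenerations}
Knutson and Miller \cite{KM05} explained the pipe dream formula for Schubert
polynomials \cite{BB93} by degenerating a matrix Schubert variety to a union of
coordinate spaces. Knutson \cite{Kn08} treated Kazhdan--Lusztig varieties in a
similar way, rescaling one coordinate at a time as in \cite{KMY09}, so that
each step produces smaller varieties of the same kind.

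The \emph{lower-upper varieties} of \cite{Kn05} project onto matrix Schubert
varieties, and one of them supports a degeneration of the commuting variety.
Garbali and Zinn-Justin \cite{GZJ21} found a lattice path formula for the class
of the latter. Knutson and Zinn-Justin announced in \cite{KZJ24} a degeneration
accounting for such formulas. They proved it in \cite{KZJ25}, for rectangular
matrices and for every \emph{hybridization} in the sense of \cite{KU23}.

That proof has two halves. The first computes the class of a lower-upper
variety. It uses two Yang--Baxter equations, a geometric divided difference
recurrence, and the equidimensionality and generic reducedness of the
lower-upper scheme. The second finds equations of the limit, among them
degenerate rank conditions, and appeals to the first to show that every
candidate component occurs. The proof below exhibits each component by an
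explicit curve, and needs neither the first half nor the rank conditions.

\subsection{Hybrid generic pipe dreams}\label{ssec:pd}
The definitions are those of \cite{KZJ25}. Fix $m\le n$ and a
\defn{hybridization} $\beta\in\{\tW,\tE\}^m$, which assigns the type $\beta_i$
to the $i$th row from the top of an $m\times n$ grid. The tiles are
\begin{center}
\begin{tabular}{r@{\qquad}c@{\qquad}c@{\qquad}c}
 & elbow & straight & blank\\[1mm]
type $\tW$: & \tile{\pWN\pSE}\ \ \tile{\pWN}\ \ \tile{\pSE}
 & \tile{\pH\pV}\ \ \tile{\pH}\ \ \tile{\pV} & \tile{}\\[3mm]
type $\tE$: & \tile{\pEN\pSW}\ \ \tile{\pEN}\ \ \tile{\pSW}
 & \tile{\pH\pV}\ \ \tile{\pH}\ \ \tile{\pV} & \tile{}
\end{tabular}
\end{center}
A \defn{hybrid generic pipe dream} of type $\beta$ (a \defn{pipe dream}, for
short) is a tiling in which pipes match across interior edges, one pipe enters
at the West end of each $\tW$ row and one at the East end of each $\tE$ row,
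and the other edges of the West, East and South sides are empty. The pipes
entering $\tW$ rows are numbered $1,2,\ldots$ from the top, and those entering
$\tE$ rows $m,m-1,\ldots$ from the top. Let $\varphi(i)$ be the number given in
row $i$. The \defn{connectivity} is the injection
$\pi\colon\{1,\ldots,m\}\to\{1,\ldots,n\}$ such that pipe $i$ reaches the North
side in column $\pi(i)$.

Give an edge the \defn{label} $t_i$ if pipe $i$ crosses it, and $0$ if it is
empty. The North side then reads $\lambda_\pi$, the word with $t_i$ in position
$\pi(i)$ and zeros elsewhere. Write $\lN,\lE,\lS,\lW$ for the four labels around
a square. In a $\tW$ row, $\lN=\lE=0$ forces the blank tile, while
$\lN\ne\lE$ allows exactly two tiles:
\begin{equation}\label{eq:tiles}
 \text{an elbow, with }(\lW,\lS)=(\lN,\lE);\qquad
 \text{a straight tile, with }(\lW,\lS)=(\lE,\lN).
\end{equation}

Let $\MM=\Mat(m,n,\CC)\times\Mat(n,m,\CC)$, with points $(X,Y)$, and let the
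torus $T=(\CC^\times)^{m+n+2}$ act on it with weights
\[
 \wt(X_{ij})=A+x_i-y_j,\qquad \wt(Y_{ji})=B-x_i+y_j
\]
in $H_T^*(\MM)=\ZZ[x_1,\ldots,x_m,y_1,\ldots,y_n,A,B]$. We attach two
\defn{coordinates} to the square $(i,j)$:
\[
 (a,b):=\begin{cases}
 (X_{\varphi(i)j},\,Y_{j\varphi(i)})&\text{if }\beta_i=\tW,\\
 (Y_{j\varphi(i)},\,X_{\varphi(i)j})&\text{if }\beta_i=\tE.
 \end{cases}
\]
A tile placed in that square has a weight and an equation:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 &\text{elbow}&\text{straight}&\text{blank}\\ \hline
 \text{weight}&A+B&\wt(a)&\wt(b)\\
 \text{equation}&ab=\lN-\lS&a=0&b=0
\end{array}
\end{equation}
The weight $\wt(\delta)$ of a pipe dream $\delta$ is the product of the weights
of its tiles. The \defn{generic pipe dream polynomial} $G_\pi^\beta$ is the sum
of the $\wt(\delta)$ over $\delta$ of type $\beta$ and connectivity $\pi$.

\subsection{Lower-upper varieties and their degeneration}
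\subsubsection{The varieties}
Regard the labels as functions on $\MM$ by setting $t_i:=(XY)_{ii}$, and put
\[
 \Delta:=\prod_i t_i\prod_{i<i'}(t_i-t_{i'}).
\]
The \defn{lower-upper variety} $E_\pi$ is the closure of
\[
 E_\pi^\circ:=\left\{(X,Y)\in\MM:\
 \begin{aligned}
 &XY\text{ lower triangular},\quad YX\text{ upper triangular},\\
 &(YX)_{\pi(i)\pi(i)}=t_i\text{ for all }i,\quad \Delta\ne0
 \end{aligned}\right\}.
\]
For a pipe dream $\delta$, let $V_\delta\subseteq\MM$ be the subscheme cut out
by the equations \eqref{eq:table} of its tiles.

\subsubsection{Degeneration}
We shall prove \cite[theorem 2]{KZJ25}, in the expanded form given in
\cite[\S5.6]{KZJ25}.

\begin{thm}[Knutson--Zinn-Justin]\label{thm:main}
Fix $\beta$ and $\pi$, and let $\delta$ run over the pipe dreams of type
$\beta$ and connectivity $\pi$.
\begin{enumerate}
\item The $V_\delta$ are distinct, reduced, irreducible complete intersections,
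and $\wt(\delta)=(A+B)^m[V_\delta]$. The variety $E_\pi$ has a $T$-equivariant
flat (partial Gr\"obner) degeneration $D_\pi$ whose irreducible components are
the $V_\delta$, each of multiplicity one. Any embedded component of $D_\pi$
lies in $\{\Delta=0\}$.
\item $G_\pi^\beta=(A+B)^m[E_\pi]$, so $G_\pi^\beta$ does not depend on
$\beta$.
\end{enumerate}
\end{thm}

It is conjectured in \cite{KZJ25} that embedded components do not occur; we do
not address this. Our degeneration proceeds square by square where theirs
proceeds row by row, and has the same components.

\begin{ex*}
For $m=n=2$, $\beta=(\tW,\tW)$ and $\pi=12$, the pipe dreams and their
varieties are
\[
 \four{\pWN}{\pV}{\pH}{\pWN}\quad\{X_{12}=X_{21}=0\},\qquad\qquad
 \four{\pWN\pSE}{\pWN}{\pWN}{}\quad\{Y_{22}=0,\ X_{12}Y_{21}=X_{21}Y_{12}\}.
\]
Hence $[E_{12}]=(A+x_1-y_2)(A+x_2-y_1)+(A+B)(B-x_2+y_2)$.
\end{ex*}

The plan is to treat the $t_i$ as constants, so that $V_\delta$ becomes a
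product of $mn$ lines and hyperbolas. In \S\ref{sec:square} we attach a scheme
to a grid whose top row is incomplete, and show that one limit splits off one
such curve. In \S\ref{sec:degen} we iterate, and dispose of the locus
$\Delta=0$ by counting dimensions.

From \cite{KZJ25} we keep the induction on rows, the mirror involution, the
proof of lemma~\ref{lem:irr}, and the use of products of hyperbolas to bound
dimensions. The equation $a(\lN-p)=0$ of lemma~\ref{lem:eqs} is their
degenerate flux equation. The square-by-square strategy is modeled on
\cite{Kn08}, and the bases $\cB_j$ of \S\ref{ssec:partial} are the usual
Bott--Samelson coordinates on a chain of flags. The only results used without
proof are textbook ones, chiefly those recalled in \S\ref{ssec:limits}.

\subsubsection{Fluxes}\label{sssec:flux}
In \cite{KZJ25} the equations of $V_\delta$ are written using \defn{fluxes}.
The flux of a horizontal edge is the sum of $ab$ over the squares below it. The
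flux of a vertical edge is the sum of $ab$ over the squares between it and the
empty end of its row. All three tile equations imply $ab=\lN-\lS$, and
$\lN-\lS$ equals $\lW-\lE$ in a $\tW$ row and $\lE-\lW$ in an $\tE$ row. By
telescoping, the $mn$ equations $ab=\lN-\lS$ are equivalent to the statement
that every flux equals the label of its edge. So our $V_\delta$ is theirs.
Since $\Delta$ is not identically zero on $V_\delta$ (see \S\ref{ssec:end}),
one can read $\delta$ off from the fluxes, which is
\cite[proposition 3]{KZJ25}.

\section{The lower-upper scheme with prescribed diagonals}

Let $k$ be a nonzero commutative $\CC$-algebra and $t_1,\ldots,t_m\in k$. Call
$t$ \defn{regular} if $\Delta$ is a unit of $k$. For $\lambda\in k^n$, define a
closed subscheme of $\Spec k[X,Y]$ by
\[
 L(\lambda):=\{XY\text{ lower triangular with diagonal }t,\quad
 YX\text{ upper triangular with diagonal }\lambda\}.
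\]
If $k$ is the polynomial ring $\CC[t]$, the equations $t_i=(XY)_{ii}$ identify
$L(\lambda)$ with a subscheme of $\MM$. Passing to $k=\CC[t][\Delta^{-1}]$
restricts it to $\{\Delta\ne0\}$. Products of schemes will be taken over $k$.

\subsection{Irreducibility}
\begin{lem}[\cite{Kn05,KZJ25}]\label{lem:irr}
As a set, $E_\pi^\circ=L(\lambda_\pi)\cap\{\Delta\ne0\}$, and it is irreducible.
\end{lem}

\begin{proof}
On $E_\pi^\circ$ the triangular matrix $YX$ has rank at most $m$, so its
diagonal entries other than the $t_i$ vanish. This is the first claim.

Let $\chi(z)=\prod_i(z-t_i)$. Then $\chi(XY)=0$ and
$YX\chi(YX)=Y\chi(XY)X=0$, and $z\chi(z)$ has simple roots. So $XY$ and $YX$
are diagonalizable, by elements of the lower and upper triangular groups $B_-$
and $B_+$ respectively. The group $B_-\times B_+$ acts on $E_\pi^\circ$ by
$(g,h)\cdot(X,Y)=(gXh^{-1},hYg^{-1})$, and we use it to make both products
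diagonal. Expanding $XYX$ and $YXY$ in two ways now shows that
$X_{ij}=Y_{ji}=0$ unless $j=\pi(i)$. After rescaling its rows, $X$ is the
partial permutation matrix of $\pi$. Thus $E_\pi^\circ$ is the image of the
irreducible variety $B_-\times B_+\times\{t\in\CC^m:\Delta\ne0\}$ under
$(g,h,t)\mapsto(g,h)\cdot(\pi,\pi^T\diag(t))$.
\end{proof}

\subsection{Limits}\label{ssec:limits}
Given a square, grade the polynomial ring by $\deg a=1$ and $\deg b=-1$, with
$k$ and all other variables in degree $0$. Let $\init(f)$ be the top-degree
part of $f$, and $\init(I)$ the ideal generated by the $\init(f)$, $f\in I$.
The \defn{limit at that square} of the scheme defined by $I$ is the scheme
defined by $\init(I)$.

The \defn{total limit} is the result of taking the limit at every square in
turn. We go through the rows from top to bottom, reading $\tW$ rows from East
to West and $\tE$ rows from West to East. Let $D_\pi$ be the total limit of
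$E_\pi$. We need three standard facts.
\begin{enumerate}
\item[(a)] Limits commute with inverting an element of degree $0$. They may
also be computed modulo any equations of degree $0$ that lie in $I$. Note that
$(XY)_{ii}$ has degree $0$ for every square.
\item[(b)] If $k$ is a domain then $\init(fg)=\init(f)\init(g)$. Hence
$\init(\sqrt I)\subseteq\sqrt{\init(I)}$ and
$\init(I)\init(J)\subseteq\init(I\cap J)$. So the support of a limit depends
only on the original support, and as a set the limit of a finite union is the
union of the limits.
\item[(c)] For a homogeneous ideal over $\CC$, an iterated initial ideal is the
initial ideal for a single weight vector \cite[proposition 1.13]{St96}. So
$D_\pi$ is the special fiber of a $T$-equivariant flat family over the affine
line whose other fibers are rescalings of $E_\pi$
\cite[theorem 15.17]{Ei95}. The total space is irreducible by
lemma~\ref{lem:irr}. By Krull's principal ideal theorem, every irreducible
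component of $D_\pi$ therefore has dimension $\dim E_\pi$. The class $[E_\pi]$
is the sum of the classes of these components, counted with multiplicity
\cite[\S8.5]{MS05}.
\end{enumerate}

\subsection{The mirror involution}\label{ssec:mirror}
Let $\gamma_r$ be the antidiagonal $r\times r$ permutation matrix. The map
\[
 (X,Y)\mapsto(\gamma_mY^T\gamma_n,\ \gamma_nX^T\gamma_m)
\]
replaces $XY$ by $\gamma_m(XY)^T\gamma_m$ and $YX$ by $\gamma_n(YX)^T\gamma_n$.
It thus takes $L(\lambda)$ to the same kind of scheme with $t$ and $\lambda$
reversed. At the same time reflect the grid from left to right, which exchanges
the types $\tW$ and $\tE$ and reverses the numbering of the pipes. The
coordinates $(a,b)$ of each square become those of its mirror image, and the
order of the squares and the equations \eqref{eq:table} are preserved. So in
studying the top row we may always assume that it has type $\tW$.

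\section{Removing one square}\label{sec:square}

\subsection{Incomplete rows}\label{ssec:partial}
Assume $\beta_1=\tW$. Let $\va=(a_1,\ldots,a_n)$ be the first row of $X$ and
$\vb=(b_1,\ldots,b_n)^T$ the first column of $Y$, so that square $(1,j)$ has
coordinates $(a_j,b_j)$. Let $X'$ and $Y'$ be what remains of $X$ and $Y$, and
write $L'$ for the analogue of $L$ built from $X',Y'$ and $t_2,\ldots,t_m$.
Consider the operator
\[
 M:=\begin{pmatrix}t_1&0\\ \vb&Y'X'\end{pmatrix}
 \qquad\text{in the basis }e_0,e_1,\ldots,e_n,
\]
and the ordered bases
\[
 \cB_j:=(f_1,\ldots,f_j,\ e_0,\ e_{j+1},\ldots,e_n),\qquad
 f_l:=e_l+a_le_0,\qquad 0\le j\le n.
\]
For $\nu\in k^{n+1}$ we define a scheme $L_j(\nu)$ in the variables
$a_1,b_1,\ldots,a_j,b_j,X',Y'$. Set $b_l=0$ in $M$ for $l>j$, and require that
\begin{itemize}
\item $X'Y'$ be lower triangular with diagonal $(t_2,\ldots,t_m)$, and
\item $M$ be upper triangular with diagonal $\nu$ in the basis $\cB_j$.
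\end{itemize}
The picture to keep in mind is the grid with only $j$ squares left in its top
row, and with $\nu$ written along its upper boundary. For $n=4$ and $j=2$:
\[
\begin{tikzpicture}[scale=.9,font=\scriptsize]
 \fill[pink!40] (0,0) rectangle (4,1) (0,1) rectangle (2,2);
 \draw (0,0) grid (4,1) (0,1) grid (2,2);
 \draw[ultra thick] (0,2) -- (2,2) -- (2,1) -- (4,1);
 \node at (.5,2.2) {$\nu_1$}; \node at (1.5,2.2) {$\nu_2$};
 \node at (2.27,1.65) {$\nu_3$};
 \node at (2.6,1.2) {$\nu_4$}; \node at (3.5,1.2) {$\nu_5$};
\end{tikzpicture}
\]
These schemes interpolate between $L$ and $L'$.

\begin{lem}\label{lem:ends}
One has $L(\lambda)\subseteq L_n(\lambda,0)$, with equality if $t$ is regular.
Moreover
\[
 L_0(\nu)=L'(\nu_2,\ldots,\nu_{n+1})\cap\{\nu_1=t_1\}.
\]
\end{lem}

\begin{proof}
In the basis $\cB_n$, the matrix of $M$ is
\[
 \begin{pmatrix}YX&\vb\\ (t_1-\va\vb)\va-\va Y'X'&\ t_1-\va\vb\end{pmatrix}.
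\]
Its last row vanishes if and only if $\va\vb=t_1$ and $\va Y'X'=0$. The
conditions on the first row of $XY$ are $\va\vb=t_1$ and $\va Y'=0$. These
imply the former, and are equivalent to them when $X'Y'$ is invertible. For
$j=0$ we have $\vb=0$, and the claim is the definition.
\end{proof}

\subsection{A $2\times2$ block}
Fix $j\ge1$, and write $(a,b)=(a_j,b_j)$ and $(\lN,\lE)=(\nu_j,\nu_{j+1})$. Let
$\nu'$ be $\nu$ with these two entries exchanged. The bases $\cB_{j-1}$ and
$\cB_j$ differ only in positions $j,j+1$, where they have $(e_0,e_j)$ and
$(ae_0+e_j,\,e_0)$. These pairs span the same plane. The following condition
collects the equations of $L_j(\nu)$ that do not distinguish between them:
\begin{itemize}
\item[$(*)$] $X'Y'$ is lower triangular with diagonal $(t_2,\ldots,t_m)$. In
the basis $\cB_{j-1}$, the operator $M$ is block upper triangular with diagonal
blocks $\nu_1,\ldots,\nu_{j-1},Q,\nu_{j+2},\ldots,\nu_{n+1}$, where $Q$ is an
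unconstrained $2\times2$ block.
\end{itemize}
Condition $(*)$ does not involve $a$. Substituting $e_l=f_l-a_le_0$ for $l<j$
in $Me_0$ and $Me_j$ gives
\[
 Q=\begin{pmatrix}p&c\\ b&q\end{pmatrix},\qquad
 p=t_1-\sum_{l<j}a_lb_l,\qquad q=(Y'X')_{jj},\qquad
 c=-\sum_{l<j}a_l(Y'X')_{lj},
\]
and $p,q,c$ involve neither $a$ nor $b$. We can now describe all three schemes
in terms of $Q$:
\begin{itemize}
\item $L_{j-1}(\nu)$ is given by $(*)|_{b=0}$ and $(p,q)=(\lN,\lE)$;
\item $L_{j-1}(\nu')$ is given by $(*)|_{b=0}$ and $(p,q)=(\lE,\lN)$;
\item $L_j(\nu)$ is given by $(*)$ and
\begin{equation}\label{eq:eigen}
 \operatorname{tr}Q=\lN+\lE,\qquad
 Q\begin{pmatrix}a\\1\end{pmatrix}=\lN\begin{pmatrix}a\\1\end{pmatrix}.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:eqs}
For any $t$ and $\nu$, the limit of $L_j(\nu)$ at the square $(1,j)$ satisfies
$(*)|_{b=0}$ and
\begin{equation}\label{eq:lim}
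 p+q=\lN+\lE,\qquad ab=\lN-q,\qquad a(\lN-p)=0.
\end{equation}
In particular it satisfies $(\lN-p)(\lN-q)=0$.
\end{lem}

\begin{proof}
If $f$ does not involve $a$, then $f|_{b=0}$ is either $0$ or $\init(f)$. This
applies to the equations of $(*)$. Written out, \eqref{eq:eigen} says
$p+q=\lN+\lE$, $ab=\lN-q$ and $a(\lN-p)=c$, whose top-degree parts are
\eqref{eq:lim}. For the last claim, multiply $a(\lN-p)=0$ by $b$.
\end{proof}

\subsection{The three tiles}
Call a word \defn{admissible} if each $t_i$ occurs in it once and its other
entries are $0$.

\begin{prop}\label{prop:tile}
Let $t$ be regular and $\nu$ admissible. As a scheme, the limit of $L_j(\nu)$
at the square $(1,j)$ is
\begin{align*}
 &L_{j-1}(\nu)\times\{b=0\}&&\text{if }\lN=\lE=0,\\
 &\bigl(L_{j-1}(\nu)\times\{ab=\lN-\lE\}\bigr)\ \sqcup\
  \bigl(L_{j-1}(\nu')\times\{a=0\}\bigr)&&\text{otherwise.}
\end{align*}
\end{prop}

By \eqref{eq:tiles} and \eqref{eq:table}, there is one piece for each tile that
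fits in the square. Its second factor is the curve defined by the equation of
the tile, and its first factor has $(\lN,\lE)$ replaced by the labels
$(\lW,\lS)$ of the tile.

\begin{proof}
\emph{The blank tile.} Suppose $\lN=\lE=0$, and assume $(*)$. The polynomial
$\prod_{i\ge2}(z-t_i)$ annihilates $X'Y'$, so $z\prod_{i\ge2}(z-t_i)$
annihilates $Y'X'$. Hence $z\prod_{i\ge1}(z-t_i)$ annihilates $M$, and with it
the diagonal block $Q$. As the $t_i$ are units, $Q^2=0$ implies $Q=0$.
Therefore each of the conditions \eqref{eq:eigen} and $b=p=q=0$ is equivalent
to $Q=0$. Thus $L_j(\nu)=L_{j-1}(\nu)\times\{b=0\}$, which is its own limit.

\emph{The limit is contained in the two pieces.} From now on $\lN-\lE$ is a
unit. By lemma~\ref{lem:eqs}, on the limit the functions $\lN-p$ and $\lN-q$
have product $0$ and sum $\lN-\lE$. So the limit is the disjoint union of its
subschemes $p=\lN$ and $q=\lN$. On the first, \eqref{eq:lim} gives $q=\lE$ and
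$ab=\lN-\lE$. On the second, it gives $p=\lE$ and $a=0$.

\emph{Both pieces are contained in the limit.} Take a point of either piece,
with values in any $k$-algebra $\Lambda$. It consists of a point
$(a^\circ,b^\circ)$ of the curve and a point of the first factor. The latter
satisfies $(*)$ with
$Q=\left(\begin{smallmatrix}\lW&c\\0&\lS\end{smallmatrix}\right)$. We deform it
over $\Lambda[[\eps]]$. Put
\[
 s:=\frac{\eps\,b^\circ}{\lW-\lS},
\]
and let $g$ send $e_0$ to $e_0+se_j$ and fix the other vectors of $\cB_{j-1}$.
The image of $g-1$ lies in the span of $e_j$, so in the basis $e_0,\ldots,e_n$
\[
 g=\begin{pmatrix}1&0\\ *&h\end{pmatrix},\qquad
 gMg^{-1}=\begin{pmatrix}t_1&0\\ \tilde\vb&(hY')(X'h^{-1})\end{pmatrix}
\]
for some $h$ and $\tilde\vb$. In the basis $\cB_{j-1}$ the matrix of $g$ is
block diagonal, so $gMg^{-1}$ has the block form required by $(*)$. In
particular it sends $e_0$ into the span of $e_0,\ldots,e_j$, that is,
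$\tilde b_l=0$ for $l>j$.

Replace $(\vb,X',Y')$ by $(\tilde\vb,X'h^{-1},hY')$, keeping
$a_1,\ldots,a_{j-1}$. This changes nothing modulo $\eps$ and does not change
$X'Y'$. So $(*)$ still holds, and the new block is
\[
 \tilde Q=
 \begin{pmatrix}1&0\\ s&1\end{pmatrix}
 \begin{pmatrix}\lW&c\\ 0&\lS\end{pmatrix}
 \begin{pmatrix}1&0\\ -s&1\end{pmatrix}
 =\begin{pmatrix}\lW-sc&c\\ \eps b^\circ-s^2c&\lS+sc\end{pmatrix}.
\]
The new value of $b$ is thus $\tilde b=\eps b^\circ-s^2c$. The matrix
$\tilde Q$ has the eigenvector $(1,s)^T$ with eigenvalue $\lW$, and the
eigenvector $(c,\ \lS-\lW+sc)^T$ with eigenvalue $\lS$. So \eqref{eq:eigen}
holds if we give $a$ the value
\[
 \tilde a:=\begin{cases}
 1/s=a^\circ/\eps&\text{for the elbow, where $\lW=\lN$ and }
   a^\circ b^\circ=\lW-\lS,\\
 c/(\lS-\lW+sc)&\text{for the straight tile, where $\lS=\lN$ and }a^\circ=0.
 \end{cases}
\]
We have built a $\Lambda((\eps))$-point of $L_j(\nu)$. In both cases
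$(\eps\tilde a,\eps^{-1}\tilde b)$ has entries in $\Lambda[[\eps]]$ and reduces
to $(a^\circ,b^\circ)$ modulo $\eps$. If $f$ lies in the ideal of $L_j(\nu)$
and has top degree $d$, then
\[
 0=\eps^df(\tilde a,\tilde b,\ldots)\equiv
 \init(f)(a^\circ,b^\circ,\ldots)\pmod\eps .
\]
So the point we started from lies in the limit.
\end{proof}

\section{The degeneration}\label{sec:degen}

\subsection{Distinct nonzero eigenvalues}
For a pipe dream $\delta$, let $C_\delta\subseteq\Spec k[X,Y]$ be the product
of the $mn$ plane curves defined by the equations \eqref{eq:table} of its
tiles.

\begin{prop}\label{prop:regular}
If $t$ is regular, the total limit of $L(\lambda_\pi)$ is, as a scheme, the
disjoint union of the $C_\delta$ over the pipe dreams $\delta$ of type $\beta$
and connectivity $\pi$.
\end{prop}

\begin{proof}
We use induction on $m$, for all $k$ at once, the case $m=0$ being trivial. By
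\S\ref{ssec:mirror} we may assume $\beta_1=\tW$. Start from
$L(\lambda_\pi)=L_n(\lambda_\pi,0)$ and apply proposition~\ref{prop:tile} for
$j=n,\ldots,1$.

Each step splits off one curve or two disjoint curves, whose coordinates have
degree $0$ for all later squares. By (a), later limits can be computed over the
product of the coordinate rings of these curves, hence over each ring
separately. So we absorb that ring into $k$ and continue.

At $j=0$ we have one piece $L_0(\nu)$ for each way of tiling the top row with
$\lambda_\pi$ on its North side and $0$ at its East end. Here $\nu_1$ is the
label at the West end, and $\nu_2,\ldots,\nu_{n+1}$ are the labels on the South
side. If $\nu_1\ne t_1$, then $\nu_1-t_1$ is a unit and the piece is empty by
lemma~\ref{lem:ends}. If $\nu_1=t_1$, then pipe $1$ enters from the West, as a
pipe dream requires. The piece is then $L'(\nu_2,\ldots,\nu_{n+1})$, whose word
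is admissible for $t_2,\ldots,t_m$, and induction supplies the remaining rows.
\end{proof}

\subsection{Colliding eigenvalues}
Let $Z\subseteq\MM$ be the set of points at which, in every square, $ab$ is a
difference of two (possibly equal) labels from $0,t_1,\ldots,t_m$.

\begin{lem}\label{lem:small}
The set $Z$ contains $D_\pi$ and every $V_\delta$, and
$\dim(Z\cap\{\Delta=0\})<m(n+1)$.
\end{lem}

\begin{proof}
Each fiber of $t\colon Z\to\CC^m$ lies in a finite union of products of $mn$
plane curves $ab=\text{const}$. So the part of $Z$ over the hypersurface
$\Delta=0$ has dimension at most $mn+m-1$. That $V_\delta\subseteq Z$ is clear
from \eqref{eq:table}.

For $D_\pi$, take $k=\CC[t]$, so that $E_\pi\subseteq L(\lambda_\pi)$. At a
complex point, the equations of lemma~\ref{lem:eqs} force $(p,q)=(\lN,\lE)$ or
$(\lE,\lN)$. Hence, for any word $\nu$ of labels, the limit of $L_j(\nu)$ is
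contained as a set in
\[
 \bigl(L_{j-1}(\nu)\times\{ab=\lN-\lE\}\bigr)\ \cup\
 \bigl(L_{j-1}(\nu')\times\{ab=0\}\bigr).
\]
By (b), we may bound the later limits of these two sets separately. We enter
and leave each row by the inclusions $L(\lambda)\subseteq L_n(\lambda,0)$ and
$L_0(\nu)\subseteq L'(\nu_2,\ldots,\nu_{n+1})$ of lemma~\ref{lem:ends}, which
do not require regularity, reflecting first if the row has type $\tE$. In each
of the resulting sets, every square has left behind an equation setting $ab$
equal to a difference of labels. These equations have degree $0$, so they
persist to the end.
\end{proof}

\subsection{Assembling the pieces}\label{ssec:end}
\begin{proof}[Proof of theorem~\ref{thm:main}]
Take $k=\CC[t][\Delta^{-1}]$.

\emph{The varieties $V_\delta$.} Every tile equation implies $ab=\lN-\lS$.
Summing this along row $i$ gives
\begin{equation}\label{eq:row}
 (XY)_{\varphi(i)\varphi(i)}=t_{\varphi(i)},
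\end{equation}
because the pipes leaving the top of a row are those that come from below
together with the one that enters it. Thus \eqref{eq:row} holds on $C_\delta$,
and if $\delta$ has $e$ elbows then
\[
 V_\delta\cap\{\Delta\ne0\}=C_\delta
 \cong\{(t,u,v)\in\CC^m\times(\CC^\times)^e\times\CC^{mn-e}:\ \Delta(t)\ne0\}.
\]
This is smooth and irreducible of dimension $m(n+1)$.

On $\MM$, equation \eqref{eq:row} is an identity. Each row has an elbow, since
the entering pipe must turn, and by \eqref{eq:row} the equation of that elbow
follows from the others in its row. So $V_\delta$ is cut out by $m(n-1)$
equations, and all its irreducible components have dimension at least $m(n+1)$.
By lemma~\ref{lem:small} none of them lies in $\{\Delta=0\}$. Hence $V_\delta$
is an irreducible, generically reduced complete intersection, and is therefore
reduced. Its class is the product of the weights of those $m(n-1)$ equations,
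namely $\wt(\delta)/(A+B)^m$.

\emph{The limit $D_\pi$.} By lemma~\ref{lem:irr}, $E_\pi\cap\{\Delta\ne0\}$ is
the reduction of $L(\lambda_\pi)$. By (a) and (b), $D_\pi\cap\{\Delta\ne0\}$ is
therefore a closed subscheme of the total limit of $L(\lambda_\pi)$, with the
same support. That limit is reduced by proposition~\ref{prop:regular}, so
\begin{equation}\label{eq:open}
 D_\pi\cap\{\Delta\ne0\}=\bigsqcup_\delta\ \bigl(V_\delta\cap\{\Delta\ne0\}\bigr)
 \qquad\text{as schemes.}
\end{equation}
There is at least one $\delta$: let each pipe $i$ run along its row to column
$\pi(i)$ and then go due North. By (c), all irreducible components of $D_\pi$
have the same dimension, which must then be $m(n+1)$. By lemma~\ref{lem:small}
none of them lies in $\{\Delta=0\}$. Now \eqref{eq:open} shows that the
components are the $V_\delta$, that these are distinct and have multiplicity
one, and that no embedded component meets $\{\Delta\ne0\}$. This proves
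part~(1).

Finally, (c) gives $[E_\pi]=\sum_\delta[V_\delta]=(A+B)^{-m}G_\pi^\beta$, which
is part~(2).
\end{proof}

\end{document}
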